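\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\dist{{\rm dist}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\V{{\mathbf V}}
\def\I{{\mathcal I}}
\def\W{{\mathcal W}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Maximal directional singular integrals: an elementary proof]
{An elementary proof of the logarithmic $L^p$ bounds for maximal directional singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 42B20; Secondary: 42B25.}
\keywords{Maximal directional multipliers, Whitney decomposition, heat flow}

\begin{document}

\begin{abstract}
Let $m$ be a H\"ormander-Mikhlin multiplier on $\R$ and let $\V$ be any set of $N$ directions in the plane. Demeter and Di Plinio proved that
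$$
T_\V f=\sup_{v\in\V}|m(v\cdot D)f|
$$
has $L^p$ norm $O(p\log N)$ for $2<p<\infty$, and satisfies an exponential endpoint estimate. We give a short, self-contained proof, with the better bound $O(p+\log N)$.

The proof includes the case $p=2$, which is due to Demeter and was previously derived from a result that implies Carleson's theorem. We need only the theorems of Plancherel, Hardy-Littlewood, Mikhlin and Riesz-Thorin.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Maximal directional singular integrals}
Let $m\in C^\infty(\R\setminus\{0\})$ satisfy the H\"ormander-Mikhlin condition
\begin{equation}\label{HM}
|m^{(l)}(t)|\le C_l\,|t|^{-l},\qquad l\ge0.
\end{equation}
For $v\in S^1$, define $T_v$ by $\widehat{T_vf}(\xi)=m(\xi\cdot v)\hat f(\xi)$. This operator acts as a Calder\'on-Zygmund singular integral on each line parallel to $v$. The problem is to bound
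$$
T_\V f(x)=\max_{v\in\V}|T_vf(x)|,\qquad x\in\R^2,
$$
in terms of the cardinality $N$ of the set $\V\subset S^1$.

For $m=\mathrm{sign}$, the differences of consecutive operators $T_v$ have Fourier supports in disjoint sectors, so the Rademacher-Menshov theorem gives $\|T_\V\|_{2\to2}\lesssim\log N$. This bound goes back to \cite{CDR}. For other symbols the differences are not localized. Demeter \cite{D} showed that the bound holds nonetheless, and that it is optimal. His proof combines the Chang-Wilson-Wolff inequality \cite{CWW} with the single annulus theorem of Lacey and Li \cite{LL}, which implies Carleson's theorem on Fourier series.

Demeter and Di Plinio \cite[Theorem 1]{DD} then obtained the bound $Cp\log N$ on $L^p$ for $2<p<\infty$, together with an exponential endpoint estimate. Besides Demeter's theorem, they use Katz's bounds for directional maximal averages \cite{Katz}, Hunt's exponential good-$\lambda$ inequality \cite{Hunt}, and the sharp $A_2$ estimate for maximally truncated singular integrals. For $m=\mathrm{sign}$ they give a second argument, based on time-frequency analysis. The recent survey \cite[Section 4]{DP} describes the same route to the general result, through \cite{D}, \cite{Katz} and \cite{Hunt}.

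In this paper we prove the theorem of Demeter and Di Plinio without any of these ingredients.

\subsection{Notation}
The constants $C,c>0$, and those implicit in $\lesssim$, depend only on finitely many of the $C_l$ in \eqref{HM}. We write $\sigma(D)$ for the Fourier multiplier operator with symbol $\sigma(\xi)$, and $\mu(D_i)$ when the symbol is $\mu(\xi_i)$. For an interval $I$, the concentric interval of length $\kappa|I|$ is $\kappa I$.

The Hardy-Littlewood maximal operator in the variable $x_i$ is denoted by $M_i$. It is bounded on $L^2(\R^2)$. If $\mu\in C^2(\R)$ is supported in $[-4,4]$, then $|\check\mu(x)|\lesssim\|\mu\|_{C^2}(1+|x|)^{-2}$, and so
\begin{equation}\label{K}
|\mu(D_i/R)g|\lesssim\|\mu\|_{C^2}\,M_ig,\qquad R>0.
\end{equation}

Fix a smooth, real, even function $\Phi$ supported in $\{\frac12\le|\eta|\le2\}$, with $\sum_{k\in\Z}\Phi(2^{-k}\eta)=1$ for $\eta\ne0$, and put $S_k=\Phi(2^{-k}D_2)$. Inserting a smooth cutoff equal to $1$ on the support of $\Phi$, we get from \eqref{K}
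\begin{equation}\label{K2}
|\beta(D_2)S_kg|\lesssim\|\beta(2^k\,\cdot)\|_{C^2(\{1/4\le|\eta|\le4\})}\,M_2S_kg .
\end{equation}

\subsection{The main results}
The following statement contains \cite[Theorem 1]{DD}.

\begin{theorem}\label{main}
Let $m$ satisfy \eqref{HM} and let $\V\subset S^1$ be any set of $N\ge2$ directions. Then
\begin{equation}\label{Lp}
\|T_\V\|_{p\to p}\le C(p+\log N),\qquad 2\le p<\infty,
\end{equation}
and in particular $\|T_\V\|_{p\to p}\lesssim p\log N$. If $f$ is bounded and supported in a set $Q\subset\R^2$ of finite measure, then
\begin{equation}\label{exp}
\big|\{x\in Q:T_\V f(x)>\lambda\log N\}\big|\le C\exp\Big(-\frac{c\lambda}{\|f\|_\infty}\Big)|Q|,\qquad\lambda>0.
\end{equation}
\end{theorem}

The difficulty lies entirely in the case $p=2$, which is Demeter's theorem. We state it separately and prove it in full.

\begin{theorem}\label{L2}
For $m$ and $\V$ as in Theorem \ref{main}, $\|T_\V\|_{2\to2}\le C\log N$.
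\end{theorem}

\begin{remark}
For $m=\mathrm{sign}$, the bound \eqref{Lp} has the right order when $p\ge\log N$, because the Hilbert transform has $L^p$ norm comparable to $p$. It also has the right order when $p=2$ and $\V$ is equispaced \cite{D}.
\end{remark}

\subsection{The methods and the plan of the paper}
Section \ref{s2} deduces Theorem \ref{main} from Theorem \ref{L2} by interpolating with a trivial estimate at an exponent larger than $\log N$. Extrapolation of this kind was used for maximal Mikhlin multipliers in \cite{CGHS}.

Theorem \ref{L2} is proved in Section \ref{s3}. We halve the set of directions $\log N$ times, as in the Rademacher-Menshov argument, and take Whitney intervals around the dividing points. A single step of this scheme does not have a uniformly bounded norm. However, passing from an interval to a subinterval that holds a proportion $w$ of its directions costs only $O(1+\log(1/w))$ in the squared norm, and these costs telescope. This observation takes the place of the Lacey-Li theorem. It rests on Lemma \ref{heat}, which is proved in Section \ref{s4} by a computation with the heat equation.

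Several of the ideas have earlier sources. Induction on the number of directions by means of separating directions and disjoint cones is due to Alfonseca, Soria and Vargas \cite{ASV}; see \cite{KP,Kim} for singular integrals. Splitting a symbol into parts controlled by the strong maximal function and by a square function goes back to Nagel, Stein and Wainger \cite{NSW}. With equal weights, Lemma \ref{heat} is a form of the reduction to one frequency band that was derived from \cite{CWW} in \cite{GHS} and used in \cite{D,DD}; it is also an analogue of Nemirovski's inequality \cite{DGVW}. Its proof adapts Stein's treatment of the $g$-function \cite[Chapter IV]{Stein}. Logarithmic weights on nested partitions are familiar from chaining \cite{Tal}.

\section{Proof of Theorem \ref{main}}\label{s2}

We use the Mikhlin multiplier theorem in the form
$$
\|m(D)\|_{L^q(\R)\to L^q(\R)}\le Cq,\qquad 2\le q<\infty;
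$$
see \cite[Theorem 6.2.7]{G}. By Fubini's theorem each $T_v$ obeys the same bound on $L^q(\R^2)$. Given $p\ge2$, take $q=p+\log N$. Then $N^{1/q}\le\e$, so
$$
\|T_\V f\|_q\le\Big(\sum_{v\in\V}\|T_vf\|_q^q\Big)^{1/q}\lesssim q\|f\|_q .
$$
Theorem \ref{L2} gives $\|T_\V f\|_2\lesssim q\|f\|_2$ as well. Since $2\le p\le q$, we obtain \eqref{Lp} from the Riesz-Thorin theorem, applied to the linear operators $f\mapsto T_{v(x)}f(x)$ with $v:\R^2\to\V$ measurable.

For \eqref{exp}, normalize $\|f\|_\infty=1$. By \eqref{Lp} there is a constant $C_*$ such that $\|T_\V f\|_p\le C_*p\,(\log N)|Q|^{1/p}$ for all $p\ge2$. Put $p=\lambda/(\e C_*)$. If $p\ge2$, Chebyshev's inequality bounds the left side of \eqref{exp} by $\e^{-p}|Q|$. If $p<2$, the left side is at most $|Q|\le\e^{2-p}|Q|$. \qed

\section{The $L^2$ bound: Proof of Theorem \ref{L2}}\label{s3}

\subsection{Reduction to slopes}
By density we may take $f$ to be a Schwartz function. After cutting the circle into four arcs and rotating, we may assume that each $v\in\V$ has the form $v=\rho\,(1,-a)$ with $\frac12\le\rho\le1$ and $a\in\R$. We have
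$$
m(\rho t)=m(t)-\int_\rho^1t\,m'(rt)\,\d r,
$$
and the symbols $t\mapsto t\,m'(rt)$ satisfy \eqref{HM} uniformly in $r\in[\frac12,1]$. Minkowski's inequality therefore allows us to drop the factor $\rho$. Writing $U_a=m(D_1-aD_2)$, it suffices to prove
\begin{equation}\label{goal}
\Big\|\max_{a\in\Sigma}|U_af|\Big\|_2\lesssim n\|f\|_2
\end{equation}
for every set $\Sigma$ of $2^n$ real numbers, $n\ge1$. We call these numbers \emph{slopes}.

From now on, $s=\xi_1/\xi_2$. The symbol of $U_a$ is singular on the line $s=a$. For $E\subset\R$, let $G_E$ be the operator with symbol $\one_E(s)$. The next proposition handles one step of the halving scheme. It is proved in Subsection \ref{ssprop}.

\begin{proposition}\label{step}
Let $z\in\R$, and let $\I$ be a finite family of dyadic intervals with $|I|\le\dist(z,I)\le3|I|$. Let the numbers $q_I\ge4$ satisfy $\sum_{I\in\I}2^{-q_I}\le1$. If $\hat f\in L^1\cap L^2$, then
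$$
\Big\|\max_{I\in\I}\frac1{\sqrt{q_I}}\sup_{a\in I}|U_aG_{\R\setminus2I}f|\Big\|_2\lesssim\|f\|_2 .
$$
\end{proposition}

\subsection{Proof of \eqref{goal}}
Let $Z_0=\emptyset$. For $1\le\ell\le n$, form $Z_\ell$ from $Z_{\ell-1}$ by adding, in each component of $\R\setminus Z_{\ell-1}$, one point outside $\Sigma$ that divides the slopes of that component into two equal halves. Each component of $\R\setminus Z_n$ then contains exactly one slope.

Let $\W_0=\{\R\}$, with the convention $2\R=3\R=\R$. For $\ell\ge1$, let $\W_\ell$ consist of the maximal dyadic intervals $I$ with $3I\cap Z_\ell=\emptyset$. These intervals partition $\R\setminus Z_\ell$, and each lies in a member of $\W_{\ell-1}$. We need two standard properties of these Whitney intervals.

First, let $I\in\W_\ell$, $\ell\ge1$, and let $I'$ be its dyadic parent. Since $3I'$ meets $Z_\ell$, we have $|I|\le\dist(I,Z_\ell)\le3|I|$. Thus $|I|$ is comparable to $\dist(s,Z_\ell)$ for all $s\in2I$, and the intervals $2I$, $I\in\W_\ell$, have bounded overlap. By Plancherel's theorem,
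\begin{equation}\label{overlap}
\sum_{I\in\W_\ell}\|G_{2I}f\|_2^2\lesssim\|f\|_2^2,\qquad0\le\ell\le n.
\end{equation}

Second, let $W\in\W_{\ell-1}$, and let $z_W$ be the point added to the component of $\R\setminus Z_{\ell-1}$ that contains $3W$. If $I\in\W_\ell$ and $I\subsetneq W$, then $3I'\subset3W$, so the point of $Z_\ell$ in $3I'$ must be $z_W$. Hence
\begin{equation}\label{centre}
|I|\le\dist(z_W,I)\le3|I|,\qquad I\in\W_\ell,\quad I\subsetneq W.
\end{equation}

For $a\in\Sigma$, let $I_\ell(a)$ be the member of $\W_\ell$ that contains $a$. The intervals $2I_\ell(a)$ are nested, so
$$
U_af=U_aG_{2I_n(a)}f+\sum_{\ell=1}^nE_\ell(a),\qquad E_\ell(a):=U_aG_{\R\setminus2I_\ell(a)}G_{2I_{\ell-1}(a)}f.
$$
Assign to $E_\ell(a)$ the weight
$$
q_\ell(a)=4+\log_2\frac{\#(\Sigma\cap I_{\ell-1}(a))}{\#(\Sigma\cap I_\ell(a))}.
$$
The logarithms telescope, and $\sum_{\ell=1}^nq_\ell(a)=5n$ for every $a\in\Sigma$. The Cauchy-Schwarz inequality now gives
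\begin{equation}\label{CS}
\max_{a\in\Sigma}|U_af|^2\le2\sum_{a\in\Sigma}|U_aG_{2I_n(a)}f|^2+10n\sum_{\ell=1}^n\max_{a\in\Sigma}\frac{|E_\ell(a)|^2}{q_\ell(a)} .
\end{equation}
The intervals $I_n(a)$ are distinct and $m$ is bounded. By \eqref{overlap}, the first sum has integral $\lesssim\|f\|_2^2$.

Now fix $\ell$, and fix $W\in\W_{\ell-1}$ that meets $\Sigma$. If $I_\ell(a)=W$, then $E_\ell(a)=0$. Let $\I$ be the family of intervals $I\in\W_\ell$ that meet $\Sigma$ and are strictly contained in $W$. For $I\in\I$, the weight $q_\ell(a)$ takes a single value $q_I$ on $\Sigma\cap I$, and
$$
\sum_{I\in\I}2^{-q_I}\le\sum_{I\in\I}\frac{\#(\Sigma\cap I)}{\#(\Sigma\cap W)}\le1.
$$
By \eqref{centre}, we may apply Proposition \ref{step} with $z=z_W$ to the function $G_{2W}f$. Summing over $W$ and using \eqref{overlap}, we obtain
$$
\int_{\R^2}\max_{a\in\Sigma}\frac{|E_\ell(a)|^2}{q_\ell(a)}\,\d x\lesssim\sum_{W\in\W_{\ell-1}}\|G_{2W}f\|_2^2\lesssim\|f\|_2^2 .
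$$
The right side of \eqref{CS} thus has integral $\lesssim n^2\|f\|_2^2$, which is \eqref{goal}. \qed

\subsection{Proof of Proposition \ref{step}}\label{ssprop}
The following lemma, proved in Section \ref{s4}, reduces matters to one frequency band and removes the weights.

\begin{lemma}\label{heat}
Let $F_1,\dots,F_J\in L^2(\R^2)$, and let $q_j\ge4$ satisfy $\sum_j2^{-q_j}\le1$. Then, with an absolute implicit constant,
$$
\Big\|\max_j\frac{|F_j|}{\sqrt{q_j}}\Big\|_2^2\lesssim\sum_{k\in\Z}\Big\|\max_j|S_kF_j|\Big\|_2^2 .
$$
\end{lemma}

A shear of the plane translates $a$ and $s$ by the same amount, so we may assume $z=0$. The intervals need no longer be dyadic. We use only that their lengths are powers of $2$, that each length occurs at most six times, and that $|I|\le|a|\le4|I|$ for $a\in I$.

We first remove the supremum over $a\in I$. If $s\notin2I$, then
\begin{equation}\label{away}
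|\xi_1-a\xi_2|=|s-a||\xi_2|\ge\tfrac12|I||\xi_2|.
\end{equation}
Since $\hat f\in L^1$, it follows that $\gamma(a)=U_aG_{\R\setminus2I}f(x)$ can be differentiated under the integral sign on $I$. With $a_I=\inf I+\tau|I|$,
$$
\sup_{a\in I}|\gamma(a)|\le\int_0^1\big(|\gamma(a_I)|+|I||\gamma'(a_I)|\big)\,\d\tau .
$$
By Minkowski's inequality, it is enough to fix $\tau\in(0,1)$ and $\nu\in\{0,1\}$, and to estimate $\max_Iq_I^{-1/2}|\sigma_I(D)f|$ for the symbols
$$
\sigma_I(\xi)=\one_{\R\setminus2I}(s)\,(|I|\xi_2)^\nu\,m^{(\nu)}(\xi_1-a_I\xi_2).
$$
We apply Lemma \ref{heat} to the functions $\sigma_I(D)f$. As $\sum_k\|S_kf\|_2^2\lesssim\|f\|_2^2$, it remains to show, uniformly in $k$, that
\begin{equation}\label{band}
\Big\|\max_{I\in\I}|\sigma_I(D)g|\Big\|_2\lesssim\|g\|_2,\qquad g=S_kf.
\end{equation}

Away from $|s|\sim|I|$, the symbol $\sigma_I$ is close to a function of one variable. Put
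$$
\alpha(\xi_1)=(1-\nu)\,m(\xi_1),\qquad\beta_I(\xi_2)=(|I|\xi_2)^\nu\,m^{(\nu)}(-a_I\xi_2).
$$
The function $\alpha$ does not depend on $I$. The functions $\beta_I$ satisfy \eqref{HM} uniformly, because $|a_I|\sim|I|$. By \eqref{away}, $|\sigma_I|\lesssim1$. Moreover, \eqref{HM} and the mean value theorem give
\begin{equation}\label{approx}
\begin{aligned}
|\sigma_I(\xi)-\beta_I(\xi_2)|&\lesssim|s|/|I|&&\text{if }|s|\le|I|/4,\\
|\sigma_I(\xi)-\alpha(\xi_1)|&\lesssim|I|/|s|&&\text{if }|s|\ge8|I|.
\end{aligned}
\end{equation}
Here we used that $s\notin2I$ in both ranges.

Fix a smooth $\phi$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$, and let $\phi_I(\xi_1)=\phi\big(\xi_1/(2^k|I|)\big)$. On the band $2^{k-1}\le|\xi_2|\le2^{k+1}$, which supports $\hat g$, define $e_I$ by
$$
\sigma_I=\phi_I\beta_I+(1-\phi_I)\alpha+e_I .
$$
On this band, $\phi_I=1$ in the first range of \eqref{approx} and $\phi_I=0$ in the second. Hence $|e_I|\lesssim\min\{|s|/|I|,\,|I|/|s|\}$, and summing two geometric series gives $\sum_I|e_I|^2\lesssim1$. By \eqref{K} and \eqref{K2},
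$$
\max_{I\in\I}|\sigma_I(D)g|\lesssim M_1M_2g+M_1[\alpha(D_1)g]+\Big(\sum_{I\in\I}|e_I(D)g|^2\Big)^{1/2}
$$
almost everywhere. Each term has $L^2$ norm $\lesssim\|g\|_2$, by the maximal theorem and Plancherel's theorem. This proves \eqref{band}. \qed

\section{Heat flow: Proof of Lemma \ref{heat}}\label{s4}

Both sides of the inequality are continuous in $F_j\in L^2$, and $S_k$ has a real kernel. We may therefore assume that the $F_j$ are real Schwartz functions. Set
$$
F=\max_j\frac{|F_j|}{\sqrt{q_j}},\qquad u_j(\cdot,t)=\e^{t\partial_2^2}F_j,\qquad h=\max_j|\partial_2u_j| .
$$
The lemma follows from the two inequalities
\begin{equation}\label{two}
\|F\|_2^2\lesssim\int_0^\infty\|h(\cdot,t)\|_2^2\,\d t\lesssim\sum_{k\in\Z}\Big\|\max_j|S_kF_j|\Big\|_2^2 .
\end{equation}

\begin{proof}[Proof of the first inequality in \eqref{two}]
For $\lambda>0$, define
$$
y_j=\frac{|u_j|}{\lambda\sqrt{q_j}},\qquad A=\sum_jy_j^{q_j},\qquad B=1-\e^{-A}.
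$$
Since $\partial_tu_j=\partial_2^2u_j$, the chain rule gives
\begin{align*}
(\partial_2^2-\partial_t)B&=\e^{-A}\Big(\lambda^{-2}\sum_j(q_j-1)y_j^{q_j-2}(\partial_2u_j)^2-(\partial_2A)^2\Big)\\
&\le\lambda^{-2}h^2\,\e^{-A}\sum_jq_jy_j^{q_j-2}.
\end{align*}
Integrate over $x\in\R^2$ and $t>0$. The term $\partial_2^2B$ integrates to zero. Also $0\le\int B\,\d x\le\int A\,\d x\to0$ as $t\to\infty$, because $\|u_j(\cdot,t)\|_{q_j}\to0$. At $t=0$ we have $B>\frac12$ wherever $F>\lambda$. Thus
$$
|\{F>\lambda\}|\le\frac2{\lambda^2}\int_0^\infty\!\!\int_{\R^2}h^2\,\e^{-A}\sum_jq_jy_j^{q_j-2}\,\d x\,\d t .
$$
Multiply by $2\lambda$ and integrate in $\lambda$. As $h$ does not depend on $\lambda$, it suffices to check that for each fixed $(x,t)$
\begin{equation}\label{twelve}
\int_0^\infty\e^{-A}\sum_jq_jy_j^{q_j-2}\,\frac{\d\lambda}\lambda\le12.
\end{equation}
The terms with $y_j\ge\frac12$ contribute at most
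$$
4\int_0^\infty\e^{-A}\sum_jq_jy_j^{q_j}\,\frac{\d\lambda}\lambda=4\int_0^\infty\partial_\lambda\big(\e^{-A}\big)\,\d\lambda\le4.
$$
For the terms with $0<y_j<\frac12$, we use $\e^{-A}\le1$ and take $y_j$ as the variable of integration. They contribute at most
$$
\sum_jq_j\int_0^{1/2}y^{q_j-2}\,\frac{\d y}y=\sum_j\frac{4q_j}{q_j-2}\,2^{-q_j}\le8.
$$
This proves \eqref{twelve}.
\end{proof}

\begin{proof}[Proof of the second inequality in \eqref{two}]
Put $g_k=\max_j|S_kF_j|$ and $\kappa_k(t)=2^k/(1+4^kt)$. Write $F_j=\sum_kS_kF_j$ and apply \eqref{K2} with $\beta(\eta)=i\eta\,\e^{-t\eta^2}$. This gives
$$
h(\cdot,t)\lesssim\sum_k\kappa_k(t)\,M_2g_k .
$$
Since $\sum_k\kappa_k(t)\lesssim t^{-1/2}$, the Cauchy-Schwarz inequality and the maximal theorem yield
$$
\|h(\cdot,t)\|_2^2\lesssim\sum_kt^{-1/2}\kappa_k(t)\,\|g_k\|_2^2 .
$$
Finally, $\int_0^\infty t^{-1/2}\kappa_k(t)\,\d t=\pi$ for every $k$.
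\end{proof}

\section{Final remarks}
The variable weights in Lemma \ref{heat} are what make the bound sharp. If all the weights were taken to be of size $\log N$, then \eqref{CS} would give only $(\log N)^{3/2}$.

The paper \cite{DD} also contains finer estimates for lacunary and Vargas sets of directions, which we have not considered here. Nor does our argument settle the conjecture made there, that for arbitrary $\V$ the weak $L^2$ norm of $T_\V$ is $O(\sqrt{\log N})$ up to powers of $\log\log N$.

\end{document}
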